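\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{h     yperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\let\pa=\partial
\let\al=\alpha
\let\d=\delta
\let\e=\varepsilon
\let\f=\frac
\let\les=\lesssim
\let\gtr=\gtrsim
\let\om=\omega
\let\th=\theta
\let\Lam=\Lambda
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

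\title[Universal blowup in the perturbed De Gregorio model]{Universality of the Blowup in the Slightly Perturbed De Gregorio Model on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $a$ slightly below $1$, Chen constructed a self-similar blowup profile of the equation $\om_t+au\om_x=u_x\om$ on the circle and showed that it attracts odd data close to $-\sin x$. We prove that it also attracts arbitrarily large perturbations. There is an absolute constant $\d>0$ such that, for $1-\d<a<1$, every smooth odd datum that is negative on $(0,\pi)$ and has a simple zero at the origin blows up with this profile. In particular, however concentrated the datum is, the singularity spreads over the whole circle. We also remove the symmetry assumption from the local convergence theory, so the same blowup occurs for all nearby smooth data with zero mean. The proof combines a comparison principle along trajectories with a new Lyapunov functional, a relative Fisher information.
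\end{abstract}

\maketitle

\section{Introduction}

The generalized Constantin--Lax--Majda equation (gCLM) of Okamoto, Sakajo and Wunsch \cite{OSW} is
\beq\label{eq:DG}
\om_t+au\om_x=u_x\om,\qquad u_x=H\om,\qquad
H\om(x)=\f1{2\pi}P.V.\int_{-\pi}^{\pi}\om(y)\cot\f{x-y}2\,dy .
\eeq
It is a model of the 3D Euler equations in which the parameter $a$ weighs advection against vortex stretching. The value $a=0$ gives the explicitly solvable model of \cite{CLM}, and $a=1$ gives the model of De Gregorio \cite{DG}.

On the real line, blowup for $a<0$ is due to Castro and C\'ordoba \cite{CC}. Self-similar singularities and their stability were obtained near $a=0$ in \cite{EJ,EGM,CHH}, near $a=\f12$ in \cite{Chen20}, and at $a=1$ in \cite{CHH}. Huang, Qin, Wang and Wei \cite{HQWW} found profiles for all $a\le1$. Huang and Li \cite{HL} recently proved that these are stable up to finite codimension.

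On the circle and for $a=1$, the equilibrium $-\sin x$ is stable by the work of Jia, Stewart and \v Sver\'ak \cite{JSS} and of Lei, Liu and Ren \cite{LLR}. Global regularity for a class of odd data with one sign on a half period was proved in \cite{ChenReg}. For $a$ slightly less than $1$, Chen \cite{Chen} constructed a profile $\om_a$ near $-\sin x$ and proved its local stability under odd perturbations. The resulting singularity has the form $(T-t)^{-1}f(x)$, with no change of spatial scale. Hou, Qin and Song \cite{HQS1,HQS2} have now constructed profiles for every $0<a<1$, and have realized the noncritical ones by smooth periodic data after adjusting finitely many parameters. They also proved blowup for a large class of odd data by a moment argument, which does not describe the singularity.

For $a>0$, all of these results that identify a profile start from data chosen close to it. The simulations of Lushnikov, Silantyev and Siegel \cite{LSS} suggest much more. Data unrelated to the profile are attracted to it, and for $a>a_c\approx0.689$ the blowup on the circle does not focus. For large data one has to exclude competing behavior, such as other profiles, oscillation in self-similar time, and collapse at a point. The last of these is a real possibility, since it does occur for smaller $a$ and a concentrated datum hardly feels the periodicity.

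In this paper we exclude all such behavior for $a$ in a left neighborhood of $1$ that is independent of the data.

\subsection{Main results}

We use the gauge $u(0,t)=0$. The choice of gauge only affects the solution by a translation \cite{JSS}.

\begin{definition}
Let $\cA$ be the set of odd $\om_0\in C^\infty(S^1)$ with $\om_0<0$ on $(0,\pi)$ and $\om_{0,x}(0)<0$. As in \cite{LLR,Chen}, let $\cH$ be the space of functions with $f(0)=0$ and
\[
\|f\|_{\cH}^2=\f1{4\pi}\int_{-\pi}^{\pi}\f{f_x^2}{\sin^2\f x2}\,dx<\infty .
\]
For a solution of \eqref{eq:DG} that vanishes at the origin, we write
\[
b(t)=-\om_x(0,t),\qquad \tau(t)=\int_0^tb(s)\,ds .
\]
\end{definition}

We rely on the following local results. Part (i) is from Theorem 1 of \cite{Chen} and its proof, and part (ii) is from Theorem 2 there. Part (iii) follows from the energy inequality in Section 4 of that paper.

\begin{thmA}[Chen \cite{Chen}]
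There is $\d_0>0$ such that the following hold for $|a-1|<\d_0$.

(i) There are an odd function $\om_a$ and a number $c_{\om,a}=(a-1)H\om_a(0)$ such that $(1+c_{\om,a}t)^{-1}\om_a$ solves \eqref{eq:DG}. They satisfy $\|\om_a+\sin x\|_{\cH}\les|1-a|$ and $|c_{\om,a}-(a-1)|\le\f12|1-a|$.

(ii) If $a<1$, $\om_0$ is odd and $\|\om_0+\sin x\|_{\cH}<\d_0$, then the solution blows up at a finite time $T$. Moreover $(T-t)b(t)\to|c_{\om,a}|^{-1}$ and $\|\om(t)-b(t)\om_a\|_{\cH}\to0$ as $t\to T$.

(iii) If $\om_0$ has mean zero and $\|\om_0+\sin x\|_{\cH}<\d_0$, then the solution exists for all $\tau\ge0$, and $\|\om/b+\sin x\|_{\cH}\les\|\om_0+\sin x\|_{\cH}+|1-a|$.
\end{thmA}

Our main theorem removes the smallness assumption in (ii).

\begin{thm}\label{thm:global}
There is an absolute constant $\d_1>0$ with the following property. Let $1-\d_1<a<1$ and $\om_0\in\cA$. Then the solution of \eqref{eq:DG} blows up at a finite time $T$, and
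\[
(T-t)\,b(t)\to|c_{\om,a}|^{-1},\qquad \|\om(t)-b(t)\om_a\|_{\cH}\to0\qquad\text{as }t\to T .
\]
In particular, $(T-t)\om(t)\to|c_{\om,a}|^{-1}\om_a$ in $H^1(S^1)$, and $|\om(x,t)|\to\infty$ at every $x\ne0,\pi$.
\end{thm}

Thus the limit $|c_{\om,a}|^{-1}\om_a$ retains no information about the datum, not even a scaling parameter.

Without symmetry, \cite{Chen} gives the bound (iii) but no convergence to a profile. Our second result supplies the convergence, on both sides of $a=1$.

\begin{thm}\label{thm:local}
There is an absolute constant $\d_2>0$ with the following property. Let $0<|a-1|<\d_2$, and let $\om_0$ be smooth with mean zero and $\|\om_0+\sin x\|_{\cH}<\d_2$. Then
\[
\|\om(t)/b(t)-\om_a\|_{L^\infty}\les e^{-\tau(t)/16}.
\]

(a) If $a<1$, the solution blows up at a finite time $T$ and $(T-t)b(t)\to|c_{\om,a}|^{-1}$.

(b) If $a>1$, the solution is global and $t\,b(t)\to c_{\om,a}^{-1}$.
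\end{thm}

Together, the two theorems show that the universal behavior survives the loss of symmetry.

\begin{cor}\label{cor:open}
There is an absolute constant $\d_3>0$ such that, for $1-\d_3<a<1$, the class $\cA$ has an $H^3$-neighborhood in the space of smooth mean-zero functions with the following property. Every solution starting there blows up at a finite time $T$, and for some path $x_0(t)$,
\[
(T-t)\,\om(\cdot+x_0(t),t)\to|c_{\om,a}|^{-1}\om_a\qquad\text{uniformly as }t\to T .
\]
\end{cor}

\begin{remark}
The condition $\om_{0,x}(0)\neq0$ is necessary. If $\om_0$ is smooth, odd and negative on $(0,\pi)$ with $\om_{0,x}(0)=0$, the solution is global for $a\ge\f12$ by \cite[Section 1.2]{HQS2}. So for $1-\d_1<a<1$ there is a dichotomy among smooth odd data that are negative on $(0,\pi)$: either the solution is global, or it blows up with the profile $\om_a$. The slope at the origin decides between the two.
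\end{remark}

\begin{remark}
Theorem \ref{thm:global} is global in the data but not in $a$. We do not reach the range $a_c<a<1$ suggested by \cite{LSS}, and we do not compute $\d_1$. Large data far from $\cA$, in particular data with many sign changes, are not treated.
\end{remark}

\subsection{The main ideas and the outline of the proofs}

\subsubsection{A Lyapunov functional}
Let $g=-\om/(b\sin x)$. We measure the distance to $-\sin x$ by
\[
\cF=\int_0^\pi(1+\cos x)\f{g_x^2}{g}\,dx .
\]
Functionals involving $\om_x^2/\om$ were introduced for $a=1$ in \cite{LLR} and used with a weight in \cite{ChenReg}. The relative version above has two advantages. The nonlocal terms in its derivative are exactly quadratic in the solution, and advection contributes a positive term $\cD$. The term $\cD$ is nonlinear, and it degenerates when the solution concentrates. However, a Picone-type inequality bounds it below by a quadratic form that does not depend on the size of the solution. At $a=1$ this form exceeds the nonlocal terms by a perfect square.

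\subsubsection{Outline of the proofs}\mbox{}

1. For $a<1$ the derivative of $\cF$ contains an error involving the positive part of $u_x$. We bound $u_x$ and $\om$ pointwise, with constants that forget the initial data. The starting point is the Riccati equation for $u_x$ along trajectories. The positivity of its forcing was found by Bauer, Kolev and Preston \cite{BKP} and is also used in \cite{HQS2}. We show that $u/x$ satisfies the reverse Riccati inequality with the \emph{same} forcing, up to an error that only involves $\om$ on $[0,x]$. Comparing the two eliminates the nonlocal term.

2. We prove that $\cF$ eventually falls below $C(1-a)^{1/3}$.

3. We use the compression near $x=\pi$ to obtain smallness in $\cH$, and apply Theorem A.

4. For Theorem \ref{thm:local}, the identity behind the perfect square gives coercivity of the linearized operator in a weighted $L^2$ space. At this level one does not need second derivatives of $\om_a$, which were the reason for the odd assumption in \cite{Chen}.

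\vspace{0.1in}
\paragraph{\bf Organization of the paper}
Steps 1--4 occupy Sections \ref{sec:apriori}--\ref{sec:local}, in this order. The Appendix contains the Fourier computations.

\vspace{0.1in}
\paragraph{\bf Notations}
We write
\[
w=-\om,\quad \e=1-a,\quad \al(t)=u_x(0,t),\quad D_t=\pa_t+au\pa_x,\quad D_x=\sin x\,\pa_x,\quad \Lam=H\pa_x .
\]
Then $D_tw=u_xw$, $u_x=-Hw$, $\Lam u=w$ and $b'=\e\al b$. We set
\[
\la f,g\ra=\f12\int_{S^1}fg\,dx,\qquad \|f\|^2=\la f,f\ra,\qquad [f]^2=\la f,\Lam f\ra .
\]
If $f$ and $g$ have the same parity, then $\la f,g\ra=\int_0^\pi fg$. The constants $c,C,C_i$ and those in $\les,\gtr,\asymp$ are absolute unless we say otherwise.

We use the standard local theory in the form given in \cite[Section 3]{HQS2}. Solutions depend continuously on the data in $H^1$, higher regularity persists, and a solution can be continued as long as $\om$ is bounded.

\section{Pointwise estimates along trajectories}\label{sec:apriori}

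In this section $\f12\le a<1$ and $\om_0\in\cA$. Let $[0,T)$ be the maximal interval of existence. The solution remains odd, and $w>0$ on $(0,\pi)$.

\begin{prop}\label{prop:apriori}
We have $T<\infty$, and $b(t),\tau(t)\to\infty$ as $t\to T$. There are an absolute constant $C_0$ and a time $t_0<T$ such that
\beq\label{eq:apriori}
w\le C_0\,b\,x,\qquad u_x\le\al+C_0\f{u}{\sin x}\qquad\text{for }0<x<\pi,\ t_0\le t<T .
\eeq
\end{prop}

\subsection{The velocity and two Riccati relations}

For odd functions,
\beq\label{eq:kernel}
u(x)=\int_0^\pi\cK(x,y)w(y)\,dy,\qquad
\cK=\f1\pi\log\Big|\f{\tan\f x2+\tan\f y2}{\tan\f x2-\tan\f y2}\Big|,\qquad
\al=\f1\pi\int_0^\pi w\cot\f y2\,dy .
\eeq
Hence $\al>0$ and $u>0$ on $(0,\pi)$. Similarly $u_x(\pi)<0$. Let $\bar w(x)$ be the average of $w$ over $[\f x4,\f x2]$. Since $\log\f{1+r}{1-r}\ge2r$ for $0\le r<1$, we have for $0<x<\pi$
\begin{gather}
u(x)\ge2\tan\f x2\,\Big(\al-\f1\pi\int_0^xw\cot\f y2\,dy\Big),\label{eq:ulow1}\\
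\f{u(x)}{\sin x}\ge\f2{\pi x^2}\int_0^xy\,w\,dy\gtr\bar w(x).\label{eq:ulow2}
\end{gather}

\begin{lem}\label{lem:riccati}
Write $u=\sum_{n\ge1}u_n\sin nx$ and $d=u/x$. There is a function $F(x,t)\ge0$ such that
\begin{align}
D_tu_x&=\f12u_x^2-\f12w^2-aF,\label{eq:ric1}\\
D_td&\ge\f12d^2-\f1x\int_0^xw^2\,dy-aF.\label{eq:ric2}
\end{align}
Moreover $F\gtr\bar w^2$ and $F\ge\f12|\sum_n u_ne^{inx}|^2$ on $(0,\pi)$.
\end{lem}

The proof is in the Appendix. Let $X(\xi,t)$ be the flow of $au$. It is increasing in $t$ for $0<\xi<\pi$, and $w=w_0X_\xi^{1/a}$ along it. By \eqref{eq:ric1}, once $u_x\le0$ on a trajectory it remains so, and $w$ is nonincreasing from then on. Also
\beq\label{eq:turn}
D_t\f{u_x}{w}\le-\f w2,\qquad D_t\f{u_x^2+w^2}{w}=-\f{2aFu_x}{w}.
\eeq
It follows that
\beq\label{eq:P}
P=\f{(u_x^+)^2+w^2}{w}\quad\text{is nonincreasing along trajectories, and}\quad\max(u_x,w)\le P .
\eeq

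\subsection{Particles near the origin}

Put
\[
A(t)=\int_0^t\al,\qquad B(\xi,t)=b(0)\,\xi\,e^{A(t)},\qquad\rho(\xi,t)=B/\al .
\]
Thus $B$ is the value that $w$ would have on the trajectory of $\xi$ if $u_x$ were equal to $\al$. By \eqref{eq:ric1} at $x=0$ we have $\al'=\f12\al^2-aF(0,t)$, so $\pa_t\rho\ge\f12\al\rho=\f12B$. Hence $\rho$ increases in both variables, and
\beq\label{eq:intB}
\int_0^tB\,ds\le2\rho(\xi,t).
\eeq
Along trajectories,
\beq\label{eq:ratios}
\pa_t\log\f wB=u_x-\al,\qquad\pa_t\log\f{bX}B=a(d-\al).
\eeq

Let $\rho_*$ be a small absolute constant, to be fixed in the next proof. Choose $\xi_0\in(0,\f12)$, depending on $\om_0$, so that at $t=0$ and for $0<\xi\le\xi_0$,
\[
0.9\le w/B\le1.1,\qquad u_x-d\le B/4,\qquad\rho<\rho_* .
\]

\begin{lem}\label{lem:inner}
Suppose that $0<\xi\le\xi_0$ and $\rho(\xi,t)\le\rho_*$. Then at the point $X(\xi,t)$,
\beq\label{eq:boot}
X\le1,\qquad \tfrac12B\le bX\le2B,\qquad w\le2B,\qquad u_x-d\le B .
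\eeq
Moreover $|d-\al|\le6B$ and $P\les\al^2/B$.
\end{lem}

\begin{proof}
Fix $(\xi_1,t_1)$ satisfying the hypotheses. Then $\rho\le\rho_*$ on $(0,\xi_1]\times[0,t_1]$. The ratios $bX/B$, $w/B$ and $(u_x-d)/B$ extend continuously to $\xi=0$. So it is enough to assume \eqref{eq:boot} for all $\xi\le\xi_1$ up to some time $t\le t_1$, and to improve it.

By \eqref{eq:boot} for the smaller labels, $w(y)\le4by$ and $(u_x-d)(y)\le2by$ for $0<y\le X$. Since $y\,d_y=u_x-d$, the second bound and \eqref{eq:ulow1} give
\[
\f{2\tan(X/2)}{X}(\al-6B)\le d\le\al+4B .
\]
Recall that $B\le\rho_*\al$. For small $\rho_*$ we obtain $X\le\f12$ and $|d-\al|\le6B$. Then $u_x-\al\le5B$, and \eqref{eq:intB}, \eqref{eq:ratios} give
\[
|\log(bX/B)|\le12\rho_*,\qquad\log(w/B)\le\log1.1+10\rho_* .
\]
We also have $\f1X\int_0^Xw^2\le4B^2$. Subtract \eqref{eq:ric2} from \eqref{eq:ric1}. Whenever $0\le u_x-d\le B$, we get
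\[
D_t(u_x-d)\le\tfrac12(u_x+d)(u_x-d)+4B^2\le\al(u_x-d)+9B^2 .
\]
As $\pa_tB=\al B$, this and \eqref{eq:intB} give $(u_x-d)/B\le\f14+18\rho_*$. All the bounds in \eqref{eq:boot} are improved if $\rho_*$ is small, and we now fix $\rho_*\le\f1{10}$ in this way.

To estimate $P$, let $\tilde d=d+B\ge u_x$, and define along the trajectory
\[
r=e^{-\f12\int_0^tu_x}=(w_0/w)^{1/2},\qquad\tilde r=e^{-\f12\int_0^t\tilde d}\le r,\qquad r_0=e^{-A/2}.
\]
By \eqref{eq:intB}, $\tilde r\les r_0$. Lemma \ref{lem:riccati} gives
\[
\pa_t(u_xr)\le-aFr\le-aF\tilde r,\qquad
\pa_t(\tilde d\,\tilde r)=\big(D_t\tilde d-\tfrac12\tilde d^2\big)\tilde r\ge-(aF+9B^2)\tilde r .
\]
The equation for $\al$ also gives $\pa_t(B^2r_0/\al)\ge B^2r_0$. Therefore
\[
u_xr\le\tilde d\,\tilde r+C\int_0^tB^2r_0\le\tilde d\,\tilde r+C\rho^2\al r_0\les\al r_0 .
\]
Hence $(u_x^+)^2/w=(u_x^+r)^2/w_0\les\al^2/B$. Finally, $w\le2B\le2\al^2/B$.
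\end{proof}

\subsection{Particles that have left the inner region}

Let $\xi\le\xi_0$, and suppose that $\rho(\xi,s)=\rho_*$ at some time $s$. Write $\al_s=\al(s)$ and $X_s=X(\xi,s)$. By Lemma \ref{lem:inner} and \eqref{eq:P},
\beq\label{eq:exit}
b(s)X_s\asymp B(\xi,s)\asymp\al_s,\qquad\max(u_x,w)\le P\les\al_s\quad\text{for }t\ge s .
\eeq
The quantities $b$, $X$ and $B$ increase in time. Combining \eqref{eq:boot} and \eqref{eq:exit}, we get for all $\xi\le\xi_0$ and all $t<T$
\beq\label{eq:wbound}
w\les B,\qquad w\les bX,\qquad X\les\xi e^{aA(t)} .
\eeq
The last bound follows from the first, because $X_\xi=(w/w_0)^a$.

\begin{lem}\label{lem:outer}
For all $0<\xi\le\xi_0$ and $t<T$ we have $u_x\les u/\sin x$ at $x=X(\xi,t)$.
\end{lem}

\begin{proof}
If $\rho\le\rho_*$, then $u_x\le d+B\le2d$ and we are done. So let $t\ge s$, with $s$ as in \eqref{eq:exit}, and write $X=X(\xi,t)$. We first show that
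\beq\label{eq:wbar}
\bar w(X)\gtr\al_s\big(1+\al_s(t-s)\big)^{-2}.
\eeq

Define $\xi'$ by $X(\xi',t)=X/4$. Since $X\ge X_s\ge\f12\xi e^{aA(s)}$, \eqref{eq:wbound} gives $\log(\xi/\xi')\le C+\int_s^t\al$. Let $n=\min(\int_s^t\al,\,1/\e)$. The measure $w^{-a}dx$ is transported by the flow, so
\[
\int_{X/4}^{X}w^{-a}\,dy=\int_{\xi'}^{\xi}w_0^{-a}\les b(0)^{-a}\xi^{1-a}\min\Big(\log\f\xi{\xi'},\f1\e\Big)\les(1+n)X_s\,\al_s^{-a}.
\]

For $s'\in[s,t]$, apply \eqref{eq:boot} to the label $\xi''\le\xi$ with $\rho(\xi'',s')=\rho_*$. This gives $\al(s')\les b(s')X(\xi'',s')\le b(s')X$. As long as $\int_s^{s'}\al\le1/\e$, we have $b(s')\le3b(s)$. Consequently $n\les b(s)X(t-s)$, and
\[
1+n\les\f X{X_s}\big(1+\al_s(t-s)\big).
\]
The average of $w^{-a}$ over $[X/4,X/2]$ is therefore at most $C\al_s^{-a}(1+\al_s(t-s))$. Jensen's inequality and $a\ge\f12$ give \eqref{eq:wbar}.

Next we show that $u_x\le0$ on the trajectory once $t-s\ge C/\al_s$. By \eqref{eq:wbar} and Lemma \ref{lem:riccati}, $aF\ge c_1\al_s^2$ on the trajectory for $0\le t-s\le1/\al_s$, with $0<c_1\le1$. There are two cases.

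If $u_x\le\f12c_1\al_s$ at time $s$, then $D_tu_x\le-\f12c_1\al_s^2$ in this time interval as long as $u_x\geq0$. So $u_x\le0$ by time $s+1/\al_s$.

Otherwise, $P\les\al_s$ implies that $w\gtr\al_s$ and $u_x/w\les1$ at time $s$. As long as $u_x>0$, $w$ increases, and \eqref{eq:turn} gives $D_t(u_x/w)\le-c\al_s$. This proves the claim in the second case.

Thus, if $u_x>0$ at time $t$, then $\al_s(t-s)\les1$. In that case \eqref{eq:exit}, \eqref{eq:wbar} and \eqref{eq:ulow2} give $u_x\les\al_s\les\bar w(X)\les u/\sin X$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

We obtain $T<\infty$ by localizing the moment argument of \cite{HQS2}. Let $m=\int_0^{\xi_0}w_0^{-a}<\infty$ and $I=[\xi_0/2,\xi_0]\subset[0,X(\xi_0,t)]$. By \eqref{eq:kernel} and Jensen's inequality, with constants depending on $\xi_0$,
\[
\f d{dt}\int_0^{\xi_0}Xw_0^{-a}\,d\xi\ge a\int_Iuw^{-a}\ge c\int_Iw\int_Iw^{-a}\ge c\Big(\int_Iw^{-a}\Big)^{1-1/a}\ge c\,m^{1-1/a}.
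\]
The differentiated quantity is at most $\pi m$, so $T<\infty$.

Since $u_x(\pi,0)<0$ and $w_0>0$ on $(0,\pi)$, the function $P(\cdot,0)$ is bounded on $[\xi_0,\pi)$ by some number $M$. By \eqref{eq:P}, $\max(u_x,w)\le M$ on all trajectories with $\xi\ge\xi_0$. With \eqref{eq:wbound}, this gives $\|w\|_{L^\infty}\le M+Cb(0)e^{A(t)}$. The continuation criterion forces $A(t)\to\infty$. Hence $b=b(0)e^{\e A}\to\infty$, and $\al$ is unbounded. Since $(1/\al)'\ge-\f12$, it follows that $\al(t)\ge2/(T-t)$.

Choose $t_0$ so that $\al\ge M$ and $b\,\xi_0\ge M$ on $[t_0,T)$. Then \eqref{eq:apriori} holds for the labels $\xi\ge\xi_0$. For the other labels it is \eqref{eq:wbound} and Lemma \ref{lem:outer}. Finally, \eqref{eq:apriori} and \eqref{eq:kernel} give $\al\le2C_0b$ on $[t_0,T)$, so $\tau(t)\to\infty$. \qed

\section{The Lyapunov functional}\label{sec:lyap}

\subsection{Dynamic rescaling}

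As in \cite{Chen}, we rescale the amplitude so that the slope at the origin is fixed. Let $W=w/b$, $U=u/b$, $\ell=U_x(0)$ and $D_\tau=\pa_\tau+aU\pa_x$. Then
\beq\label{eq:dyn}
D_\tau W=(U_x-\e\ell)W,\qquad U_x=-HW,\qquad W_x(0)=1 .
\eeq
In this section and the next, $\om_0\in\cA$ and $\tau\ge\tau(t_0)$. By Proposition \ref{prop:apriori},
\beq\label{eq:apriori2}
W\le C_0x,\qquad\ell\le2C_0,\qquad U_x-\ell\le C_0\,U/\sin x .
\eeq
Define the smooth even functions
\[
g=\f W{\sin x},\qquad G=\f U{\sin x},\qquad\th=1+\cos x,
\]
and the functionals
\[
\cF=\int_0^\pi\th\,\f{g_x^2}g\,dx,\qquad\cD=\int_0^\pi\th\,G\,\f{g_x^2}g\,dx .
\]
Since $g$ is smooth and nonnegative, $g_x^2/g$ is locally bounded in space and time, even if $g(\pi)=0$. So both integrals are finite, and we may differentiate $\cF$ in Lagrangian coordinates.

\begin{prop}\label{prop:lyap}
If $\e>0$ is smaller than an absolute constant, then $\cF(\tau)\les\e^{1/3}$ for all sufficiently large $\tau$.
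\end{prop}

\subsection{The derivative of $\cF$}

The next lemma is proved in the Appendix. It requires no symmetry.

\begin{lem}\label{lem:fourier}
Let $\phi$ be smooth and real with mean zero, and $\phi(0)=\phi_x(0)=0$. Let $v_x=-H\phi$ with $v(0)=0$, and put
\beq\label{eq:fk}
f=\f\phi{1-\cos x},\qquad k=\f{v-v_x(0)\sin x}{1-\cos x}.
\eeq
Then $k$ has mean zero and
\beq\label{eq:key}
(1+D_x)f=\Lam(2+D_x)k .
\eeq
Moreover, $D_x$ is antisymmetric with respect to the form $\la\cdot,\Lam\cdot\ra$.
\end{lem}

We apply the lemma with $\phi=W-\sin x$. Then $g-1=f\tan\f x2$ and $G-\ell=k\tan\f x2$. Since $\th\,\pa_x(h\tan\f x2)=(1+D_x)h$ for every $h$, we find
\beq\label{eq:three}
\th g_x=\Lam(2+D_x)k,\qquad\th G_x=(1+D_x)k,\qquad\th(D_xG)_x=(1+D_x)^2k .
\eeq

\begin{lem}\label{lem:picone}
We have $\cD\ge2[k]^2+\f12[D_xk]^2$.
\end{lem}

\begin{proof}
We use the symmetrization that underlies the Picone and Donsker--Varadhan \cite{DV} inequalities. The kernel $\cK$ is positive and symmetric. Hence for every smooth odd $Y$,
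\[
\int_0^\pi\f UWY^2=\f12\int_0^\pi\!\!\int_0^\pi\cK(x,y)\Big(\f{W(y)}{W(x)}Y(x)^2+\f{W(x)}{W(y)}Y(y)^2\Big)dx\,dy\ge\la Y,\Lam^{-1}Y\ra .
\]
Take $Y=\th g_x$. By $\th\ge\f12\th^2$, \eqref{eq:three} and antisymmetry,
\[
\cD\ge\tfrac12[(2+D_x)k]^2=2[k]^2+\tfrac12[D_xk]^2 .\qedhere
\]
\end{proof}

We denote the excess by
\beq\label{eq:S}
\cS=\cD-2[k]^2\ge\tfrac12[D_xk]^2 .
\eeq

\begin{lem}\label{lem:dF}
We have $\f d{d\tau}\cF\le-\cS+C\e(1+\cD)$.
\end{lem}

\begin{proof}
From \eqref{eq:dyn} and $U_x=G\cos x+D_xG$ we obtain
\[
D_\tau\log g=\Phi,\qquad\Phi=D_xG+\e(G\cos x-\ell).
\]
Hence $D_\tau(\log g)_x=\Phi_x-aU_x(\log g)_x$, and
\[
\f d{d\tau}\cF=\int_0^\pi\th\f{g_x^2}g\Big(\Phi-aU_x+aU\f{\th_x}\th\Big)dx+2\int_0^\pi\th g_x\Phi_x\,dx .
\]
Since $U\th_x/\th=-G(1-\cos x)$, the bracket equals $-aG+\e(U_x-\ell)$. By \eqref{eq:apriori2}, the first integral is at most $-\cD+C\e\cD$.

For the second integral we write
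\[
2\th=\th^2+\sin^2x,\qquad2\th\cos x=\th^2-\sin^2x .
\]
The terms with $\th^2$ are computed from \eqref{eq:three} and antisymmetry:
\begin{align*}
\la\th g_x,\th(D_xG)_x\ra&=\la\Lam(2+D_x)k,(1+D_x)^2k\ra=2[k]^2,\\
\la\th g_x,\th G_x\ra&=2[k]^2+[D_xk]^2\le2\cD .
\end{align*}
For the terms with $\sin^2x$, we use $(\sin^2x\,g_x)_x=\sin x\,(W_{xx}+W)$. If $U=\sum U_n\sin nx$, then $-(W_{xx}+W)=\sum n(n^2-1)U_n\sin nx$. The $n$-th sine coefficient of $U_x\sin x-U\cos x$ is $\f12\big((n-2)U_{n-1}-(n+2)U_{n+1}\big)$. Therefore
\begin{align*}
\la\sin^2x\,g_x,(D_xG)_x\ra&=-\la W_{xx}+W,\,U_x\sin x-U\cos x\ra=0,\\
\la\sin^2x\,g_x,G_x\ra&=-\la W_{xx}+W,U\ra\ge0 .
\end{align*}
In the first line the two contributions of each product $U_nU_{n+1}$ cancel. The remaining term satisfies
\[
|\la\th g_x,G\sin x\ra|\le\cD^{1/2}\Big(\int_0^\pi\th\,UW\Big)^{1/2}\les\cD^{1/2}
\]
by \eqref{eq:apriori2}. Altogether, $2\int_0^\pi\th g_x\Phi_x\le2[k]^2+C\e(1+\cD)$.
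\end{proof}

\subsection{Coercivity}

The square $[D_xk]^2$ does not control $[k]^2$, because $k$ may vary slowly over many dyadic scales. The next lemma deals with this. Its constant is independent of $\ell$, and so of how concentrated the solution is.

\begin{lem}\label{lem:nash}
We have $\cS\gtr\cD^3/(1+\cD)^2$.
\end{lem}

\begin{proof}
We use the variable $\sigma=\log\tan\f x2\in\mathbb R$, for which $D_x=\pa_\sigma$ and $dx=\sin x\,d\sigma$. Hats denote Fourier transforms in $\sigma$. The kernel in \eqref{eq:kernel} becomes
\[
\cK=\kappa(\sigma-\sigma'),\qquad\kappa(\sigma)=\f1\pi\log\coth\f{|\sigma|}2,\qquad\hat\kappa(\zeta)=\f{\tanh(\pi\zeta/2)}{\zeta}>0 .
\]
For smooth odd $h$ we have $h=\kappa*(\sin x\,\Lam h)$, and hence $[h]^2=\f1{2\pi}\int|\hat h|^2/\hat\kappa\,d\zeta$. Splitting this integral at $|\zeta|=\lambda\in(0,1]$, we get
\beq\label{eq:split}
[k]^2\le C\lambda\sup_{|\zeta|\le1}|\hat k(\zeta)|^2+\lambda^{-2}[D_xk]^2 .
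\eeq
The first identity in \eqref{eq:three} reads $(2+i\zeta)\hat k=\hat\kappa\,\widehat{\th g_\sigma}$.

Let $x_0=\ell/(2C_0)\le1$. By \eqref{eq:ulow1} and \eqref{eq:apriori2}, $G\ge\ell/2$ and $g\les1$ on $(0,x_0]$. In the integral defining $\widehat{\th g_\sigma}$, we integrate by parts on the region $x>x_0$ and use $|\th_\sigma|\le2\th$. For $|\zeta|\le1$ this gives
\[
|\hat k(\zeta)|\les\int_0^{x_0}|g_x|\,dx+g(x_0)+\int_{x_0}^\pi\f W{1-\cos x}\,dx .
\]
By Cauchy--Schwarz, the first term is at most $C\cD^{1/2}(x_0/\ell)^{1/2}\les\cD^{1/2}$. The last term is at most
\[
\f C{x_0}\int_0^{\pi/2}W\cot\f x2\,dx+C\les\f\ell{x_0}+1\les1 .
\]
Inserting these bounds in \eqref{eq:split} and using \eqref{eq:S}, we obtain, with some $C_1\ge1$,
\[
\cD=\cS+2[k]^2\le C_1\lambda(1+\cD)+5\lambda^{-2}\cS .
\]
If $\cD>0$, the choice $\lambda=\cD/(2C_1(1+\cD))$ proves the lemma. If $\cD=0$ there is nothing to prove.
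\end{proof}

\begin{lem}\label{lem:DtoF}
There is an absolute constant $c_0>0$ such that $\cD\le c_0$ implies $\cF\les\cD$.
\end{lem}

\begin{proof}
Recall that $g(0)=1$. Let $x_1\in(0,1]$ be the largest number such that $g\ge\f12$ on $[0,x_1]$. Then $G\gtr x_1$ on $(0,x_1]$, by \eqref{eq:ulow1} for $x\le x_1/2$ and by \eqref{eq:ulow2} for $x\ge x_1/2$. Since $g\les1$ on $[0,1]$,
\[
|g(x_1)-1|^2\le x_1\int_0^{x_1}g_x^2\,dx\les\cD .
\]
For small $c_0$ this forces $x_1=1$. Using \eqref{eq:ulow2} again for $x\ge1$, we get $G\gtr1$ on $(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lyap}]
By Lemmas \ref{lem:dF} and \ref{lem:nash},
\[
\f d{d\tau}\cF\le(1+\cD)\Big(C\e-c\Big(\f{\cD}{1+\cD}\Big)^3\Big).
\]
For small $\e$, the right side is at most $-\e$ whenever $\cD\ge C_2\e^{1/3}$. If also $C_2\e^{1/3}\le c_0$, then by Lemma \ref{lem:DtoF} this is the case whenever $\cF\ge C_3\e^{1/3}$. Since $\tau\to\infty$, the functional reaches the level $C_3\e^{1/3}$ and stays at or below it.
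\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

Let $\e$ be small and $\nu=\e^{1/6}$. Choose $\tau_1$ so that $\cF\les\nu^2$ for $\tau\ge\tau_1$. Let $\phi=W-\sin x$. We will show that $\|\phi\|_{\cH}\les\nu$ for large $\tau$. The functional $\cF$ does not control $\phi_x$ near $\pi$, so there we use the equation.

\subsection{Estimates away from $x=\pi$}

We have $\cF=4\int_0^\pi\th(\sqrt g)_x^2$ and $\int_0^x\th^{-1}=\tan\f x2$. Hence $|\sqrt g-1|\les\nu(\tan\f x2)^{1/2}$. It follows that $\|\phi\|_{L^\infty}\les\nu$, and therefore $\|U-\sin x\|_{L^\infty}\les\nu$.

On $[0,\f{5\pi}6]$ we have $g\les1$, so $\int_0^{5\pi/6}g_x^2\les\nu^2$. Since $\phi_x=g_x\sin x+(g-1)\cos x$, Hardy's inequality gives
\beq\label{eq:near0}
\int_0^{5\pi/6}\f{\phi_x^2}{x^2}\,dx\les\nu^2 .
\eeq
Let $Z=U_x-\cos x=-H\phi$. Split $\phi$ with a cutoff that equals $1$ on $|x|\le\f{3\pi}4$ and vanishes for $|x|\ge\f{5\pi}6$. The first piece is $O(\nu)$ in $H^1$ and the second is $O(\nu)$ in $L^\infty$. Thus
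\beq\label{eq:Znear}
|Z|\les\nu\quad\text{on }[0,\tfrac{2\pi}3].
\eeq

\subsection{Compression near $x=\pi$}

We claim that for large $\tau$,
\beq\label{eq:Zall}
U_x\le\cos x+C\nu\quad\text{on }S^1 .
\eeq
By the last bound in Lemma \ref{lem:riccati} and $\|\phi\|\les\nu$, we have $F/b^2\ge\f12-C\nu$. In rescaled variables, \eqref{eq:ric1} reads
\[
D_\tau U_x=\tfrac12U_x^2-\tfrac12W^2-aF/b^2-\e\ell U_x .
\]
Also $D_\tau\cos x=-aU\sin x$. Hence, wherever $Z\ge0$,
\[
D_\tau Z\le\tfrac12(U_x+\cos x)Z+C\nu .
\]

A particle that crosses $x=\f{2\pi}3$ after time $\tau_1$ has $U_x<0$ at the crossing by \eqref{eq:Znear}, and so at all later times. Consider next the particles that are already in $[\f{2\pi}3,\pi)$ at time $\tau_1$. At that time $P$ is bounded on this interval, because $u_x(\pi)<0$. By \eqref{eq:P}, $u_x$ stays bounded above on these particles, and $U_x=u_x/b\le\f14$ on all of them for large $\tau$.

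So for large $\tau$ we have $U_x\le\f14$ on $[\f{2\pi}3,\pi)$, and there $D_\tau Z\le-\f18Z+C\nu$ wherever $Z\ge0$. Particles enter this interval with $Z\les\nu$ and do not leave it. This proves \eqref{eq:Zall}.

\subsection{Smallness in $\cH$}

Let $p=\phi_x$. We differentiate \eqref{eq:dyn} and use $U_{xx}=-\sin x-Hp$ to get
\[
D_\tau p=\e(U_x-\ell)p-WHp+R,\qquad R=\e(U_x-\ell)\cos x+(aU-W)\sin x .
\]
Here $\|R\|\les\nu$. The function $pHp=\f12\operatorname{Im}(p+iHp)^2$ has no Fourier modes $|n|\le1$. Hence $\la W,pHp\ra=\la\phi,pHp\ra=O(\nu\|p\|^2)$. By \eqref{eq:Zall} and \eqref{eq:near0}, for large $\tau$,
\begin{align*}
\f d{d\tau}\|p\|^2&=\la(1+\e)U_x-2\e\ell,\,p^2\ra-2\la W,pHp\ra+2\la R,p\ra\\
&\le\la\cos x,p^2\ra+C\nu\|p\|^2+C\nu\|p\|\le-\tfrac14\|p\|^2+C\nu^2 .
\end{align*}
Thus $\|p\|\les\nu$ for large $\tau$. Together with \eqref{eq:near0}, this gives
\beq\label{eq:enter}
\|\om(t)/b(t)+\sin x\|_{\cH}\le C\e^{1/6}\qquad\text{for all $t$ close to }T,
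\eeq
with an absolute constant $C$.

Choose $\d_1$ so that all the smallness conditions on $\e$ hold for $\e<\d_1$, and so that $\d_1<\d_0$ and $C\d_1^{1/6}<\d_0$. Fix a time $t_1$ at which \eqref{eq:enter} holds, and let $b_1=b(t_1)$. Theorem A(ii), applied to the solution $b_1^{-1}\om(x,t_1+t/b_1)$, gives the two limits in Theorem \ref{thm:global}.

The limit $\om_a$ is nonpositive on $(0,\pi)$ and nonzero, so its velocity $u_a$ is positive there. It solves the linear ODE $au_a\om_a'=(u_a'+c_{\om,a})\om_a$, and therefore has no zero in $(0,\pi)$. This proves the last assertion. \qed

\section{Convergence without symmetry}\label{sec:local}

\subsection{Coercivity in a weighted $L^2$ space}

Let $\phi\in\cH$ have mean zero, and define $v,f,k$ as in Lemma \ref{lem:fourier}. All functions are regarded as functions on $[-\pi,\pi]$. We have
\[
H\phi(x)-H\phi(0)=\f{\sin(x/2)}{2\pi}\,P.V.\int_{-\pi}^{\pi}\f{\phi(y)}{\sin\f{x-y}2\,\sin\f y2}\,dy .
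\]
The $L^2$ boundedness of this singular integral and Hardy's inequality give
\beq\label{eq:vbounds}
|v_x(0)|+\Big\|\f{v_x-v_x(0)}x\Big\|+\Big\|\f vx\Big\|_{L^\infty}+\|k\|\les\|f\| .
\eeq
Also, $f$, $k$, $D_xf$ and $D_xk$ are bounded in $L^2$ by $C\|\phi\|_{\cH}$.

\begin{lem}\label{lem:L2}
We have $\la(1+D_x)(k-f),f\ra\le-\f14\|f\|^2$.
\end{lem}

\begin{proof}
By density we may assume that $\phi$ is smooth. The $L^2$ adjoint of $D_x$ is $-D_x-\cos x$. Let $q=1-\f12\cos x\in[\f12,\f32]$. Then $\la(1+D_x)f,f\ra=\la q,f^2\ra$, and Lemma \ref{lem:fourier} gives
\[
\la(1+D_x)k,f\ra=2\la q,fk\ra-\la k,(1+D_x)f\ra=2\la q,fk\ra-2[k]^2 .
\]
Since $k$ has mean zero, $[k]\ge\|k\|$. The quantity in the lemma is therefore
\[
-\la q,(f-k)^2\ra+\la q,k^2\ra-2[k]^2\le-\tfrac12\|f-k\|^2-\tfrac12\|k\|^2\le-\tfrac14\|f\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Now $\e=1-a$ may have either sign. Let $\bar W=-\om_a=\sin x+\eta$. This is a steady state of \eqref{eq:dyn}, with velocity $\bar U$ and $\bar\ell=\bar U_x(0)$. By Theorem A(i) and (iii), for all $\tau\ge0$,
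\[
\|\eta\|_{\cH}+\|W-\sin x\|_{\cH}+\|U_x-\cos x\|_{L^\infty}\les\d_2 .
\]

Let $\phi=W-\bar W$ and $v=U-\bar U$, so that $\ell-\bar\ell=v_x(0)$. The function $\phi$ lies in $\cH$ and has mean zero. It satisfies
\[
\phi_\tau=-\phi_x\sin x+\phi\cos x+v_x\sin x-v\cos x+\cR_1+\cR_2,
\]
where
\begin{align*}
\cR_1&=-(aU-\sin x)\phi_x+(U_x-\cos x-\e\ell)\phi,\\
\cR_2&=v_x\eta-av\eta_x+\e\big(v\cos x-v_x(0)\bar W\big).
\end{align*}
Dividing by $1-\cos x$, we obtain
\[
f_\tau=(1+D_x)(k-f)+\f{\cR_1+\cR_2}{1-\cos x}.
\]

The function $aU-\sin x$ vanishes at the origin and has Lipschitz constant $O(\d_2)$. After an integration by parts, $\cR_1$ contributes $O(\d_2\|f\|^2)$ to $\la f_\tau,f\ra$. There is no boundary term at the origin, because $\phi=o(|x|^{3/2})$.

For $\cR_2$ we use \eqref{eq:vbounds} and the bound $\|\eta/x^2\|+\|\eta_x/x\|+\|\eta/x\|_{L^\infty}\les\|\eta\|_{\cH}$:
\[
\Big\|\f{v_x\eta}{x^2}\Big\|+\Big\|\f{v\eta_x}{x^2}\Big\|
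\le|v_x(0)|\,\Big\|\f\eta{x^2}\Big\|+\Big\|\f{v_x-v_x(0)}x\Big\|\,\Big\|\f\eta x\Big\|_{L^\infty}+\Big\|\f vx\Big\|_{L^\infty}\Big\|\f{\eta_x}x\Big\|\les\d_2\|f\| .
\]
The remaining part of $\cR_2$ involves
\[
\f{v\cos x-v_x(0)\bar W}{1-\cos x}=k\cos x-v_x(0)\Big(\sin x+\f\eta{1-\cos x}\Big),
\]
whose $L^2$ norm is at most $C\|f\|$. By Lemma \ref{lem:L2}, for small $\d_2$,
\[
\f12\f d{d\tau}\|f\|^2\le\Big(-\f14+C\d_2\Big)\|f\|^2\le-\f18\|f\|^2 .
\]

Hence $\|\phi\|+|\ell-\bar\ell|\les e^{-\tau/8}$. Since $\|\phi_x\|\les1$, interpolation gives $\|\phi\|_{L^\infty}\les e^{-\tau/16}$. Finally,
\[
\f{d\log b}{d\tau}=\e\ell\to-c_{\om,a},\qquad\f{dt}{d\tau}=\f1b,\qquad\f d{dt}\f1b=-\e\ell\to c_{\om,a}.
\]
As $c_{\om,a}$ has the sign of $a-1$, these relations give (a) and (b). \qed

\subsection{Proof of Corollary \ref{cor:open}}

Let $\om_0\in\cA$. If $\d_3\le\min(\d_1,\d_2)$ is small enough, \eqref{eq:enter} gives a time $t_1$ with $\|\om(t_1)/b(t_1)+\sin x\|_{\cH}<\d_2/2$.

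Let $\tilde\om_0$ be smooth, with mean zero, and close to $\om_0$ in $H^3$. By continuous dependence in $H^1$, persistence of the $H^3$ bound and interpolation, $\tilde\om(t_1)$ is close to $\om(t_1)$ in $H^2$. So it has a simple zero $x_0(t_1)$ near the origin, with slope $-\tilde b$ close to $-b(t_1)$. By Hardy's inequality, the $H^2$ norm controls the $\cH$ norm of functions with a double zero at the origin. Thus
\[
\|\tilde\om(\cdot+x_0(t_1),t_1)/\tilde b+\sin x\|_{\cH}<\d_2 .
\]
Let $x_0(t)$ be the trajectory of this zero. Then $\tilde\om(x+x_0(t),t)$ solves \eqref{eq:DG} in our gauge, and Theorem \ref{thm:local} applies after rescaling. \qed

\appendix

\section{}

\begin{proof}[Proof of Lemma \ref{lem:riccati}]
Let $z=u_x+iw=\sum_nnu_ne^{inx}$. The function $z^2$ has only positive frequencies, so $-H(u_xw)=\f12(u_x^2-w^2)$. Applying $-H$ to the equation for $w$ gives \eqref{eq:ric1} with $F=-H(uw_x)-uu_{xx}$. Expanding in Fourier series, we find
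\[
F=\f12\sum_{m,n}\min(m,n)^2u_mu_n\cos(m-n)x=\int_0^\infty\mu\,|h(\mu)|^2\,d\mu,\qquad h(\mu)=\sum_{n>\mu}u_ne^{i(n-\mu)x}.
\]
So $F\ge0$, and the range $0<\mu<1$ alone gives $F\ge\f12|\sum u_ne^{inx}|^2$.

To prove \eqref{eq:ric2}, let $E=F-\f12|z|^2$. Then
\[
E=-\f12\sum_{m,n}\min(m,n)\,|m-n|\,u_mu_n\cos(m-n)x .
\]
An integration by parts gives
\[
\int_0^{\min(m,n)}\mu\cos\big((m+n-2\mu)x\big)\,d\mu=-\f{\min(m,n)\sin(|m-n|x)}{2x}+\f{\sin mx\,\sin nx}{2x^2}.
\]
Multiplying by $u_mu_n$ and summing, we obtain
\beq\label{eq:twopoint}
\f1x\int_0^xE\,dy+\f12d^2=\operatorname{Re}\int_0^\infty\mu\,h(\mu)^2\,d\mu\le F(x).
\eeq
By \eqref{eq:ric1}, $\pa_xD_tu=D_tu_x+au_x^2=\f{1+a}2(u_x^2-w^2)-aE$, and $D_tu$ vanishes at $x=0$. Therefore
\[
D_td=\f{D_tu}x-ad^2=\f{1+a}{2x}\int_0^x(u_x^2-w^2)\,dy-\f ax\int_0^xE\,dy-ad^2 .
\]
Now \eqref{eq:ric2} follows from \eqref{eq:twopoint}, $\f1x\int_0^xu_x^2\ge d^2$ and $a\le1$.

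It remains to show that $F\gtr\bar w^2$. Extend $z$ analytically to the upper half plane. For $\operatorname{Im}\lambda>0$,
\[
z'(x+\lambda)=i\int_0^\infty e^{i\mu x}h(\mu)\,\pa_\mu(\mu^2e^{i\mu\lambda})\,d\mu .
\]
By Cauchy--Schwarz, $|z'|\les F(x)^{1/2}/x$ on the segment from $ix$ to $\f x2+ix$. Since $z(ix)$ is real, $\operatorname{Im}z(\f x2+ix)\les F(x)^{1/2}$. On the other hand, the Poisson formula for the odd function $w$ gives
\[
\operatorname{Im}z\big(\tfrac x2+ix\big)=\f1\pi\int_0^\pi\f{\sinh x\,\sin\f x2\,\sin y\;w(y)}{\big(\cosh x-\cos(\f x2-y)\big)\big(\cosh x-\cos(\f x2+y)\big)}\,dy\gtr\bar w(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Subscripts denote complex Fourier coefficients. For any smooth $h$,
\[
((1-\cos x)h)_n=h_n-\tfrac12(h_{n-1}+h_{n+1}),\qquad(D_xh)_n=\tfrac12\big((n-1)h_{n-1}-(n+1)h_{n+1}\big).
\]
The second formula shows that $\operatorname{Re}\sum_{n\ge1}n\,\overline{h_n}\,(D_xh)_n=0$, which is the antisymmetry.

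Since $\phi=\Lam v$, we have
\[
f_{n-1}-2f_n+f_{n+1}=n(k_{n-1}-2k_n+k_{n+1}),\qquad n\ge2 .
\]
The only decaying solution of this recurrence is
\beq\label{eq:fn}
f_n=(n+1)k_n+2\sum_{j>n}k_j,\qquad n\ge1 .
\eeq
Substituting \eqref{eq:fn}, we get for $n\ge1$
\[
((1+D_x)f)_n=2nk_n+\tfrac n2\big((n-1)k_{n-1}-(n+1)k_{n+1}\big)=n\,((2+D_x)k)_n .
\]
The mode $n=0$ of $(1+D_x)f$ is $f_0-\operatorname{Re}f_1=\phi_0=0$. Since all the functions are real, this proves \eqref{eq:key}.

Finally, $\phi$ and $v-v_x(0)\sin x$ have the same coefficient of $\cos x$. Hence
\[
\operatorname{Re}(2f_1-f_0-f_2)=\operatorname{Re}(2k_1-k_0-k_2).
\]
By $f_0=\operatorname{Re}f_1$ and \eqref{eq:fn}, the left side equals $\operatorname{Re}(2k_1-k_2)$. So $k_0=0$.
\end{proof}

\end{document}
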